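\documentclass[amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\AN}{\mathrm{AN}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cX}{{\cal X}}
\newcommand{\act}{\triangleright}
\newcommand{\ka}{\kappa}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\large\bf 4d Deformed Special Relativity as an Exact Sector of Group Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that interacting field theories on $\ka$-Minkowski spacetime are exact sectors of the unmodified $\SO(4,1)$ group field theory (GFT) for 4d BF-theory. Given any real polynomial action of degree at most five, for any finite set of fields, we construct a real classical solution of the GFT and a linear space of perturbations around it on which the full non-linear GFT equation is identically the matter field equation. Every matter solution therefore lifts to a GFT solution. No momentum cut-off is used and no decoupling of the Lorentz modes is assumed. The result covers scalars of any mass, Dirac fields and gauge fields. If the reality condition on the group field is dropped, finitely many internal modes suffice for the field equations.
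\end{abstract}

\maketitle

\section{Introduction}

A background independent model of quantum gravity can be confronted with observation only once we know which effective theories of matter it contains. This question can be asked sharply in group field theories. These are field theories on products of a group manifold, whose Feynman diagrams are dual to simplicial complexes and whose amplitudes are those of spin foam models \cite{boulatov,ooguri}; see \cite{lectures} for recent lectures. They have classical field equations, so one can look for matter among the perturbations of their solutions.

On the effective side, a much studied candidate is Deformed Special Relativity (DSR) \cite{dsr}. In the version considered here, fields live on the non-commutative $\ka$-Minkowski spacetime and the symmetry is the $\ka$-Poincar\'e Hopf algebra \cite{ruegg}. Momentum space is de Sitter space, which is covered by two copies of the group $\AN_3$ \cite{FKN}.

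The link between the two subjects was first made in 3d. Fairbairn and Livine \cite{phase} recovered the non-commutative field theory of \cite{effqg} by evaluating the Boulatov action on ``two-dimensional'' perturbations of a classical solution. Girelli, Livine and Oriti \cite{GLO} applied this idea to the 4d GFT with group $\SO(4,1)$ and obtained a scalar action with the DSR kinetic term. Their background requires a cut-off in momentum space and does not obey the reality condition of the GFT. The perturbation lives on all of $\SO(4,1)$, and its dynamical reduction to the DSR momentum space is a conjecture. Spinors and gauge fields were left as open problems. Later work has mostly concerned 3d. It includes generalized GFTs \cite{dimare}, the deformed symmetry of the GFT action \cite{GL}, the spectrum of the linearized Boulatov equation \cite{LOR}, and the derivation of Amit-Roginsky models \cite{AR}. To our knowledge, \cite{GLO} has remained the best result on $\ka$-Minkowski spacetime.

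There is a further issue. Evaluating an action on an ansatz tests the field equations only in the directions tangent to that ansatz. The solutions of the reduced theory need not solve the original one. When they do, one speaks of a {\it consistent truncation}, as in Kaluza-Klein theory \cite{KK}. We will see that the ansatz of \cite{GLO} fails this test already at linear order.

In this paper we construct consistent truncations of the same $\SO(4,1)$ GFT to DSR field theories, valid to all orders in the perturbation. The construction applies to the scalar theory of \cite{GLO} with its cut-off removed, and equally to any mass, any couplings and any spin. It is a classical result, and the background depends on the matter theory. Section \ref{review} reviews the GFT and section \ref{dsr} defines the matter theories. The result is stated and proved in section \ref{main}, and section \ref{scope} discusses its consequences and limits.

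\section{A brief review of 4d group field theory and its perturbations}
\label{review}

Let $G=\SO(4,1)$, with both its connected components. The field satisfies $\phi(g_1g,g_2g,g_3g,g_4g)=\phi(g_1,g_2,g_3,g_4)$ for all $g\in G$. We remove the coupling constant by the rescaling $\phi\to(4!/\lambda)^{1/3}\phi$. Up to an overall constant, the action of \cite{ooguri,GLO} is then
\be
S[\phi]=\frac12\int\phi(g_1,g_2,g_3,g_4)\,\phi(g_4,g_3,g_2,g_1)-\frac15\int\prod_{i\in\Z_5}\phi(a_i,b_i,b_{i+2},a_{i+1}),
\ee
where one redundant integration over $G$ is omitted in each term. The field equation is $\cE[\phi]\equiv\phi-\cN[\phi]=0$, with
\be\label{vertex}
\cN[\phi](a_1,b_2,b_0,a_0)=\int\phi(a_1,b_1,b_3,a_2)\,\phi(a_2,b_2,b_4,a_3)\,\phi(a_3,b_3,b_0,a_4)\,\phi(a_4,b_4,b_1,a_0),
\ee
the integral being over the six repeated variables. We call the $a_i$ {\it outer} and the $b_i$ {\it inner} variables. The field is {\it real} if $\overline{\phi(g_1,g_2,g_3,g_4)}=\phi(g_4,g_3,g_2,g_1)$.

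The background of \cite{GLO} is $\phi^{(0)}=\delta(g_4g_1^{-1})F(g_2g_1^{-1})\delta(g_3g_1^{-1})$, where $F$ is integrable and $F(\id)=1$. The perturbation is a function $\psi(g)$ of $g=g_1g_4^{-1}$ alone. Let us linearize $\cE$ in $\psi$. When the third factor in \eqref{vertex} is $\phi^{(0)}$, the result is supported on $g_3=g_1$ or $g_3=g_4$. Away from these two sets only one term of $\cN$ survives, and the linearized equation reads
\be
\psi(g)\left[1-F(g)F(g^{-1})F(g_2g_1^{-1})\right]=0.
\ee
This must hold for almost every $g_2$. An integrable function on $G$ cannot be a non-zero constant, so $\psi=0$. Thus none of the on-shell waves of the effective action of \cite{GLO} solves the linearized GFT equation, and a different ansatz is needed.

\section{Deformed Special Relativity as a matrix model}
\label{dsr}

\subsection{$\ka$-Minkowski fields on the $\AN$ momentum space}

We follow the conventions of \cite{GLO}. The plane waves $h(k)=e^{ik_0X_0}e^{ik_iX_i}$ form the subgroup $\AN_3\subset G$, with product $h(k)h(q)=h(k_0+q_0,\,e^{-q_0/\ka}{\bf k}+{\bf q})$. The full momentum space is the group
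$$
L=\AN_3\cup\AN_3\cM,\qquad \cM={\rm diag}(-1,1,1,1,-1).
$$
The map $h\mapsto v(h)=h\cdot(0,0,0,0,1)$ identifies $L$ with de Sitter space. The physical momentum is $\ka v_\mu$, and $v_4$ is Lorentz invariant. The left Haar measure is $dh=d^4k$ on each component. The modular function, defined by $d(hh')=\Delta(h')dh$, is $\Delta=e^{-3k_0/\ka}$.

Let $\cR$ be the algebra of functions on $L$ generated by the $k_\mu$, the real powers of $e^{k_0/\ka}$ and the sign which distinguishes the two components. It contains $\Delta^{\pm1/2}$ and all the entries of the $5\times5$ matrix $h$. By the group law, every $f\in\cR$ has a finite decomposition
\be\label{split}
f(l\,l'^{-1})=\sum_\nu B_\nu(l)B'_\nu(l'),\qquad B_\nu,B'_\nu\in\cR.
\ee
For instance $v_4(l\,l'^{-1})=v_A(l^{-1})v^A(l'^{-1})$.

A field on $\ka$-Minkowski spacetime is a superposition $\int d\Phi(h)\,h$ of plane waves. We take $\Phi$ in the space $\cA$ of complex measures on $L$ which integrate all of $\cR$ absolutely. Measures are needed because free solutions are concentrated on the mass shell. The $\star$-product is the convolution. Each $f\in\cR$ defines a deformed derivative $f\act\Phi$, which multiplies the measure by $f$. The adjoint $\Phi^\dagger$ is the complex conjugate of the image of $\Phi$ under $h\mapsto h^{-1}$, and $\Phi$ is real if $\Phi^\dagger=\Phi$. These operations preserve $\cA$.

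If $\Phi$ has a continuous, compactly supported density, its spacetime integral is $\int d^4X\,\Phi=\Phi(\id)$. This is a twisted trace \cite{PW}: the change of variable $h\to h^{-1}$ gives
\be\label{twist}
\int d^4X\,\Phi\star\Psi=\int d^4X\,\Psi\star(\Delta\act\Phi).
\ee

We will regard fields as matrices with indices in $L$. Let $\cB$ be the algebra of continuous functions on $L$ whose modulus is bounded by an element of $\cR$. A function $B\in\cB$ acts on $\cB$ by multiplication, and a field acts by $(\Phi F)(l)=\int d\Phi(h)F(h^{-1}l)$. The $\star$-product becomes the operator product, and $\dagger$ becomes the $L^2$ adjoint. Equation \eqref{split} says that
\be\label{sandwich}
f\act\Phi=\sum_\nu B_\nu\,\Phi\,B'_\nu .
\ee
Derivatives are thus produced by diagonal background matrices, as in the reduced models of large $N$ field theory \cite{EK}.

A field with a density has the kernel $\Phi(l\,l'^{-1})\Delta(l')^{-1}$. We fix a real continuous function $w$ of compact support with $\int dl\,w\Delta^{-1}=1$. With $\Tr$ denoting the integral of a kernel along the diagonal, we have
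\be\label{trace}
\Tr(w\Phi)=\int d^4X\,\Phi .
\ee

\subsection{DSR field theories and their equations of motion}

Consider finitely many fields $\Phi=(\Phi_i)$. By a {\it polynomial} we mean a finite sum of terms $(f_1\act\Phi_{i_1})\star\dots\star(f_n\act\Phi_{i_n})$ with $f_j\in\cR$ and degree $n\geq1$. Derivatives of such products are again polynomials, by the group law. A polynomial is real if it takes real values on real fields. Complex fields are included by splitting them into two real ones.

Let $S_\ka[\Phi]=\int d^4X\,\cL(\Phi)$, where $\cL$ is a polynomial with terms of degree two to five, and assume that $S_\ka$ is real on real fields. Using \eqref{twist} to move the variation to the left, we define polynomials $E_i$ of degree at most four by
\be\label{EL}
\delta S_\ka=\sum_i\int d^4X\,\delta\Phi_i\star\big(\Delta^{1/2}\act E_i(\Phi)\big).
\ee
The equations of motion are $E_i(\Phi)=0$. The invertible factor $\Delta^{1/2}$ makes the $E_i$ real. Indeed, for real $\Phi$ and $\delta\Phi$, complex conjugation and \eqref{twist} replace $\Delta^{1/2}\act E_i$ in \eqref{EL} by $\Delta\act(\Delta^{1/2}\act E_i)^\dagger=\Delta^{1/2}\act E_i^\dagger$.

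The basic example is the $\ka$-Poincar\'e invariant scalar theory \cite{KLM,FKN},
\be\label{scalar}
\cL=\frac12\,\Phi\star(\cK\act\Phi)-\sum_{p=2}^4\frac{\lambda_p}{p+1}\,\Phi^{\star(p+1)},\qquad \cK=\ka^2(v_4^2-1)-m^2 .
\ee
The real part of the final action of \cite{GLO}, without its cut-off, also belongs to our class. Because the trace is twisted, the equation of motion of \eqref{scalar} contains powers of $\Delta$. It differs from the manifestly covariant equation
\be\label{cov}
\cK\act\Phi-\sum_{p=2}^4\lambda_p\,\Phi^{\star p}=0 .
\ee
We will treat both.

\section{Deriving the exact DSR dynamics from Group Field Theory}
\label{main}

We can now state the result. {\it For every action $S_\ka$ as above, there are a gauge invariant distribution $\phi_0$ on $G^{\times4}$ and an injective linear map $\iota$, from matter fields to gauge invariant distributions, with the following properties.}
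\begin{itemize}
\item[(a)] {\it For all $\Phi_i\in\cA$, on or off shell,}
\be\label{result}
\cE[\phi_0+\iota\Phi]=\iota\,E(\Phi).
\ee
{\it In particular $\phi_0$ is a classical solution, and $\phi_0+\iota\Phi$ solves the full GFT equation if and only if $\Phi$ solves the matter equations.}
\item[(b)] {\it The field $\phi_0+\iota\Phi$ is real when $\Phi$ is real. The background is supported on $g_1g_4^{-1}\in\SO(3)$, and a plane wave $h$ is mapped to a field supported on $g_1g_4^{-1}\in\SO(3)\,h\,\SO(3)$.}
\item[(c)] {\it For real $\Phi_i$ with continuous, compactly supported densities, and for every large enough $J$,}
\be\label{resultaction}
S_J[\phi_0+\iota\Phi]-S_J[\phi_0]=\delta(\id)\,S_\ka[\Phi].
\ee
\end{itemize}
{\it Properties (a) and (b) can also be achieved for any real polynomials $E_i$ of degree at most four, whether or not they come from an action.}

Our fields are Peter-Weyl series in some compact variables introduced below. The vertex \eqref{vertex} is evaluated in this spin representation, where each of its components will be a finite sum. In (c), $S_J$ is the action of the field truncated to spins at most $J$, which puts no restriction on the DSR momentum. The factor $\delta(\id)$ is an overall normalization common to both terms of the action, and (c) is an identity between its finite coefficients.

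The proof has three steps. We reduce the GFT to a tensor model, we find supports on which the tensor vertex closes, and we choose the entries of the tensor. A fourth subsection gives a variant with finitely many modes.

\subsection{Solving the gauge invariance with the Iwasawa decomposition}

By the Iwasawa decomposition, every element of $G$ is uniquely a product of an element of $L$ and one of $\SO(4)$. Let $\SO(3)\subset\SO(4)$ be the spatial rotations, which normalize $L$. Let $Q\simeq\SU(2)$ be one of the two chiral factors of $\SO(4)$. It acts simply transitively on the sphere $\SO(4)/\SO(3)$. Hence $P=\SO(3)L$ is a subgroup, and $G=PQ=QP$ with uniqueness of both factorizations.

It follows that two cosets $Pa$ and $Qb$ meet in exactly one point $u$. Any pair of group elements can thus be written uniquely as
$$
(a,b)=(xu,\,yu),\qquad x\in P,\quad y\in Q,\quad u\in G .
$$
Since $G$ is unimodular, its Haar measure in the factorization $PQ$ is the product of the left Haar measure of $P$ and the Haar measure of $Q$ (\cite{knapp}, Theorem 8.32). From $ab^{-1}=xy^{-1}$ we then get $da\,db=dx\,dy\,du$. Gauge transformations act on $u$ alone, so any kernel $T$ defines a gauge invariant field
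\be\label{ansatz}
\phi_T(xu,\,yu,\,y'u',\,x'u')=T(x,y,y',x')\,\delta(uu'^{-1}).
\ee

This form is preserved by the vertex. To see it, write outer variables as $a=p\alpha$ and inner ones as $b=q\beta$, with $p,\beta\in P$ and $q,\alpha\in Q$. Then $da=dp\,d\alpha$ and $db=dq\,d\beta$, with $dp$ left and $d\beta$ right invariant. The point $u$ is equivalent to the pair $(\alpha,\beta)$. At fixed $(\alpha,\beta)$, the elements $x$ and $y$ are right translates of $p$ and $q$. Therefore $dq=dy$ and $dp=\omega\,dx$ for some positive function $\omega(\alpha,\beta)$. Comparing the two expressions for $da\,db$ gives $du=\omega\,d\alpha\,d\beta$, that is
$$
\delta(uu'^{-1})=\omega^{-1}\,\delta(\alpha,\alpha')\,\delta(\beta,\beta').
$$

Now insert \eqref{ansatz} in \eqref{vertex}. The $\delta$-functions form two open chains, $\alpha_1\alpha_2\alpha_3\alpha_4\alpha_0$ and $\beta_2\beta_4\beta_1\beta_3\beta_0$. They integrate without divergence to $\delta(\alpha_1,\alpha_0)\delta(\beta_2,\beta_0)$. The four fields contribute $\omega^{-4}$ and the three outer integrations contribute $\omega^3$, so exactly one factor $\delta(uu'^{-1})$ is left. Hence
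\be\label{reduce}
\cN[\phi_T]=\phi_{\cN(T)},
\ee
where $\cN(T)$ is given by \eqref{vertex} with outer variables in $P$ and inner variables in $Q$. No constraint on $T$ remains.

Next write $x=\rho\,l$ with $\rho\in\SO(3)$ and $l\in L$, so that $dx=d\rho\,dl$. We expand $T$ in orthonormal Wigner functions $D_a$ on $\SO(3)$ and $D_b$ on $Q$:
\be\label{modes}
T(\rho l,y,y',\rho'l')=\sum_{t=(a,b,b',a')}D_a(\rho)D_b(y)\overline{D_{b'}(y')}\;\overline{D_{a'}(\rho')}\;T[t](l,l').
\ee
From now on $a$ and $b$ denote discrete {\it labels}, taken from two disjoint infinite sets. Each entry $T[t]$ is an operator on functions on $L$. Since $g_1g_4^{-1}=\rho\,(l\,l'^{-1})\,\rho'^{-1}$, the variable $g_1g_4^{-1}$ is the DSR momentum up to rotations.

Let $\bar t=(a',b',b,a)$. The field is real when $T[\bar t]=T[t]^\dagger$. We call a {\it simplex} any sequence $(t_0,\dots,t_4)$ of the form $t_i=(a_i,b_i,b_{i+2},a_{i+1})$. Then
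\be\label{tensor}
\cN(T)[\bar t_0]=\sum T[t_1]\,T[t_2]\,T[t_3]\,T[t_4],
\ee
summed over the simplices which begin with $t_0$. In the action, both terms contain $\delta(uu'^{-1})^2$ by \eqref{reduce}. Omitting the redundant integration over $u$, we find
\be\label{density}
S[\phi_T]=\delta(\id)\,\Tr\,\cD(T),\qquad
\cD(T)=\frac12\sum_tT[\bar t]\,T[t]-\frac15\sum_{\rm simplices}T[t_0]\cdots T[t_4].
\ee
The sum over labels, and the subtraction of the background value, are performed before the trace.

Free fields already show the mechanism. Decompose $\cK$ as in \eqref{split}. Take two outer labels $1,2$, inner labels $\circ,\bullet$ and $\nu$, and let the only non-zero entries be
\be\label{free}
\begin{gathered}
T[1,\circ,\circ,1]=T[2,\circ,\circ,2]=1,\qquad T[1,\circ,\bullet,2]=\Phi,\\
T[1,\circ,\nu,1]=B_\nu,\qquad T[2,\nu,\circ,2]=-B'_\nu .
\end{gathered}
\ee
The blocks with outer labels $(1,1)$ and $(2,2)$ are idempotent matrices in the inner labels, with commuting entries, so $\cN$ reproduces them. The label $\bullet$ cannot be contracted, so $\Phi$ can only be the third factor in \eqref{tensor}. This gives $\cN(T)[1,\circ,\bullet,2]=\Phi-\sum B_\nu\Phi B'_\nu$. The only non-zero entry of $T-\cN(T)$ is therefore $\cK\act\Phi$, and the GFT equation is exactly the deformed Klein-Gordon equation. Interactions and reality require more labels.

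\subsection{Supports on which the vertex closes}
\label{rigid}

We call the pair $\{t,\bar t\}$ a {\it tetrahedron}. The cyclic rotations of a simplex and of its reversal $(\bar t_0,\bar t_4,\bar t_3,\bar t_2,\bar t_1)$ are again simplices, which we call its ten {\it readings}. Any two members of a simplex are contracted along a label, which has position $p$ in one and $5-p$ in the other.

Consider a family of simplices, each with ten distinct labels. We call it {\it rigid} if every simplex $(s_0,\dots,s_4)$ whose members $s_1,\dots,s_4$ belong to tetrahedra of the family is a reading of a simplex of the family. If $T$ is supported on the tetrahedra of a rigid family, then so is $\cN(T)$. Moreover $\cN(T)[t]$ has exactly one term for each simplex of the family containing $\{t,\bar t\}$.

A family is {\it tree-like} if it is built by adding one simplex at a time, in one of two ways. An {\it isolated} simplex has ten new labels. An {\it attached} simplex has one existing tetrahedron and six new labels. We claim that {\it tree-like families are rigid}.

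\begin{enumerate}
\item {\it Two distinct tetrahedra share at most one label.} A new tetrahedron has at most one old label, and it shares exactly one label with each other tetrahedron of its own simplex.

\item {\it Three distinct tetrahedra which pairwise share three distinct labels lie in one simplex of the family.} Let $\tau$ be the latest of the three, created in the simplex $\sigma$, and stop the construction there. New labels occur only in $\sigma$, which settles the case of $\sigma$ isolated. If $\sigma$ is attached, one of the two shared labels of $\tau$ is new, so a second tetrahedron $\tau'$ was also created in $\sigma$. If the third was not created in $\sigma$, it contains the old label of $\tau$ and that of $\tau'$. These are two labels of the tetrahedron along which $\sigma$ was attached. By step 1, the third is that tetrahedron.

\item {\it The tetrahedra of $s_1,\dots,s_4$ are distinct.} Suppose two of them coincide. Each of the others then shares two labels with this one, so all four coincide by step 1. A contracted label has different positions in $s_i$ and $s_j$, so $s_j=\bar s_i$ for all $i\neq j$. This is impossible for three or more members.

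\item {\it $(s_0,\dots,s_4)$ is a reading.} By steps 2 and 3, any three of the four tetrahedra lie in a simplex of the family. Two simplices of the family have at most one common tetrahedron, so all four lie in the same simplex $(t_0,\dots,t_4)$. Comparing the positions of the shared labels shows that the $s_i$ are either all among the $t_j$ or all among the $\bar t_j$. After a reversal we may assume the former. The last label of $t_j$ occurs only in $t_j$ and $t_{j+1}$, so $s_1,\dots,s_4$ are consecutive. They determine $s_0$, which is the remaining member.
\end{enumerate}

\subsection{Deformed Special Relativity as an exact phase of the $\SO(4,1)$ GFT}
\label{phase}

We call a {\it letter} an expression $B$ or $B\Phi_iB'$ with $B,B'\in\cB$. Its adjoint is the letter $\bar B$ or $\bar B'\Phi_i\bar B$. By \eqref{sandwich}, a polynomial of degree at most $n$ is a finite sum of products of $n$ letters, some of which may equal $1$.

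We build a tree-like family in stages, each containing finitely many simplices. To each new tetrahedron we assign a letter $X$, and we set $T[t]=X$ and $T[\bar t]=X^\dagger$. All other entries of $T$ vanish. The letters without a field define $\phi_0$, and those with a field define $\iota\Phi$. Equation \eqref{result} then amounts to $\cN(T)[t]=\mu(T[t])$, where
\be\label{target}
\mu(B)=B,\qquad \mu(B\Phi_iB')=B\big(\Phi_i-E_i(\Phi)\big)B' .
\ee
The idea is to correct the error of each stage with higher modes, in a way reminiscent of convex integration \cite{DLS}.

We first need a device to control the action. A tetrahedron with letter $X$ contributes $q(X)=\frac12(X^\dagger X+XX^\dagger)$ to $\cD$. The ten readings of a simplex with letters $(X_0,\dots,X_4)$ contribute
\be\label{simplexterm}
-\frac15\sum_{i\in\Z_5}\big(X_iX_{i+1}\cdots X_{i+4}+{\rm h.c.}\big).
\ee
For a real number $\gamma$, let $\cP_\gamma(X)$ be a pair of isolated simplices with letters $(X^\dagger,X,\gamma,1,1)$ and $(X,X^\dagger,\gamma,1,1)$. Its tetrahedra contribute $4q(X)+2\gamma^2+4$ and its two simplices contribute $-4\gamma\,q(X)$. Up to field-independent constants, $\cP_1(X)$ therefore contributes $0$ and $\cP_{5/4}(X)$ contributes $-q(X)$.

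\medskip
\noindent{\it Stage $0$.} Write $-\frac12w\cL$ as a finite sum of products of five letters. For each product, create an isolated simplex carrying these letters. For each of the resulting tetrahedra, with letter $X$, add $\cP_{5/4}(X)$. Finally add $\cP_1(\Phi_i)$ for every $i$.

\medskip
\noindent{\it Stage $n+1$.} We perform three operations.
\begin{itemize}
\item[(i)] Take each tetrahedron $\{t,\bar t\}$ created at stage $n$, with one choice of $t$. The simplex which created it contributes to $\cN(T)[t]$ a known product $Z_t$ of four letters. Write $\mu(T[t])-Z_t$ as a finite sum of products $X_1X_2X_3X_4$ of letters, which is possible because the $E_i$ have degree at most four. For each product, attach a simplex $(\bar t,t_1,\dots,t_4)$ with $T[t_j]=X_j$.
\item[(ii)] For each simplex attached in (i), with letters $(X_0,\dots,X_4)$, add an isolated simplex with letters $(-X_0,X_1,\dots,X_4)$.
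\item[(iii)] For each tetrahedron created in (i) or (ii), with letter $X$, add $\cP_{5/4}(X)$.
\end{itemize}

It remains to realize the labels as Wigner functions. We give all the labels introduced at stage $n$ the same integer spin $j_n>j_{n-1}$, large enough to accommodate them. Fix an exhaustion of $L$ by compact sets $C_n$. We also require $j_n$ to exceed $2^n$, and to exceed the sum over the letters of stage $n$ of $\sup_{C_n}|B|$ or $\sup_{C_n}|B|\sup_{C_n}|B'|$. Every tetrahedron of stage $n$ has a label of spin $j_n$, and the Peter-Weyl coefficients of a test function decay faster than any power of the spin. Stage $n$ therefore contributes $O(1/j_n)$ to the pairing with a test function, and \eqref{modes} converges as a distribution.

\medskip
We can now check the three properties. The map $\iota$ is injective because each $\Phi_i$ is itself an entry of $T$. Property (b) follows from $T[\bar t]=T[t]^\dagger$ and from $g_1g_4^{-1}=\rho\,(l\,l'^{-1})\rho'^{-1}$, since the kernel of a function $B$ is supported on $l=l'$ and that of a plane wave on $l\,l'^{-1}=h$.

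For (a), the family is tree-like and hence rigid, so $\cN(T)$ vanishes outside its tetrahedra. A tetrahedron of stage $n$ lies only in the simplex which created it and in the finitely many attached to it at stage $n+1$. Thus
$$
\cN(T)[t]=Z_t+\big(\mu(T[t])-Z_t\big)=\mu(T[t]).
$$
For real $\Phi$, the equation at $\bar t$ is the adjoint of this one, because the $E_i$ are real. Both sides are polynomial in $\Phi$, so it extends to complex $\Phi$. Together with \eqref{reduce}, this proves \eqref{result}. The argument did not use the relation between $E_i$ and $\cL$. For a general real system $E_i$ we simply take $\cL=0$.

For (c), let $j_n\leq J<j_{n+1}$. The truncation keeps exactly the stages $0,\dots,n$, which again form a tree-like family. At each stage after the first, (ii) cancels the simplex terms of (i), and (iii) cancels the terms $q(X)$ of (i) and (ii). At stage $0$ the terms $q(X)$ cancel in the same way. The constants disappear when we subtract the background value. Only the terms \eqref{simplexterm} coming from $-\frac12w\cL$ are left. Each contains $w$, so its trace is the integral of a continuous, compactly supported function, and it is invariant under cyclic rotation. The total trace is ${\rm Re}\,\Tr(w\cL)$, which equals $S_\ka[\Phi]$ by \eqref{trace}. This completes the proof.

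\subsection{Backgrounds with finitely many modes}
\label{finite}

One may wonder whether \eqref{result} is an artifact of the infinite tower of spins. We now show that the tower is needed only for reality.

Let $\cX$ be a finite set of letters consisting of the $\Phi_i$, the constant $1$ and some elements of $\cR$. Suppose that each $-E_i$ is a sum of products of four members of $\cX$, with coefficient one. This holds for \eqref{cov} after rescaling $\Phi$ so that $\lambda_4$ is $0$ or $1$. Any polynomial system can be put in this form by introducing auxiliary fields for derivatives and products. {\it Then \eqref{result} holds for a tensor $T$, not required to be real, with finitely many non-zero entries.} The GFT field is then a measure and no infinite sum occurs.

We need a finite rigid family. We obtain it by a covering construction, in the spirit of the finite acyclic covers of \cite{otto}, using five colors as in \cite{gurau}.

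Write $\mu(X)$ as $X\cdot1\cdot1\cdot1$, followed by the terms of $-E_i$ when $X=\Phi_i$. Introduce a formal symbol $X^*$ for each $X\in\cX$. For each term $X_1X_2X_3X_4$ of each $\mu(X)$, form the two words
\be\label{words}
(X^*,X_1,X_2,X_3,X_4),\qquad (X,X_4^*,X_3^*,X_2^*,X_1^*),
\ee
each in its five cyclic rotations. Let $\cC$ be the list of all these words, whose members we call {\it cells}. For $i\in\Z_5$, write $c\sim_ic'$ if the two cells have the same symbol in position $i$.

For any finite set with five equivalence relations, we call an {\it $i$-face} a class of $\sim_i$. We call an {\it $ij$-residue} a class of the relation generated by $\sim_i$ and $\sim_j$. The {\it cover} $\cC'$ of such a set $\cC$ consists of the pairs $(c,\xi)$, with $\xi=(\xi_0,\dots,\xi_4)$ and $\xi_k\in\Z_2^{\,\cC}$. With $e_c$ the basis vectors of $\Z_2^{\,\cC}$, its relations are
$$
(c,\xi)\sim_i(c',\xi')\quad\Longleftrightarrow\quad c\sim_ic',\quad \xi_i+e_c=\xi'_i+e_{c'},\quad \xi_k=\xi'_k\ \ (k\neq i).
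$$
Each face of $\cC'$ projects bijectively onto a face of $\cC$. On an $ij$-residue of $\cC'$, the quantities
\be\label{invariants}
\xi_k\ \ (k\neq i,j)\qquad{\rm and}\qquad \xi_i+\xi_j+e_c
\ee
are constant. Hence a $12$-residue and a $34$-residue of $\cC'$ have at most one common cell. The same is true of two faces of different colors.

We use the second cover $\cC''=(\cC')'$. There, {\it four faces of different colors, which pairwise lie in a common residue of their two colors, have a common cell.} By symmetry take the colors $1,\dots,4$, and pick a cell $(c_i,\xi^i)$ in each face, with $c_i\in\cC'$. By \eqref{invariants}, $\xi^i_k$ has the same value $\eta_k$ for all $i\neq k$, and
$$
z=e_{c_i}+\xi^i_i+\eta_i
$$
does not depend on $i$. Follow a chain of $\sim_i$ and $\sim_j$ steps from $(c_i,\xi^i)$ to $(c_j,\xi^j)$. It expresses $z$ as $e_{c_i}$ plus terms $e_d+e_{d'}$, where $d\sim_id'$ lie in the $ij$-residue of $c_i$. So $z$ is supported in this residue, and it has an odd number of non-zero components in the $i$-face of $c_i$. Taking $ij=12$ and $ij=34$ shows that $z=e_c$ for a single cell $c$, with $c\sim_ic_i$ for all $i$. The cell $(c,\eta)$ belongs to all four faces, as claimed.

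Now take the residues of $\cC''$ as labels. Those of colors $(i,i+1)$ are outer and those of colors $(i,i+2)$ are inner. To an $i$-face $\Pi$ we associate the four residues which contain it,
$$
t_\Pi=(R_{i-1,i},\,R_{i-2,i},\,R_{i,i+2},\,R_{i,i+1}).
$$
The five faces of a cell then form a simplex with ten distinct labels. The map $\Pi\mapsto t_\Pi$ is injective. Indeed, if $t_{\Pi'}=t_\Pi$ and $c\in\Pi$, then $\Pi'$ and three other faces of $c$ have a common cell, which can only be $c$.

This family is rigid. Given $s_1,\dots,s_4$ as in section \ref{rigid}, replace each label by its pair of colors. The rigidity of a single simplex shows that, up to reversal, the $s_j$ are the $t_\Pi$ of four faces with consecutive colors. These faces pairwise share a residue, so they belong to one cell.

Each face inherits a symbol from $\cC$. If it is $X$, we set $T[t_\Pi]=X$ and $T[\bar t_\Pi]=0$. If it is $X^*$, we set $T[t_\Pi]=0$ and $T[\bar t_\Pi]=X$. By rigidity, $\cN(T)[\bar t_\Pi]$ is a sum over the cells of $\Pi$, that is, over the words having its symbol in position $i$. A word contributes only if its four other symbols are unstarred. By \eqref{words}, the sum is $\mu(X)$ for the symbol $X^*$ and zero for the symbol $X$. Likewise $\cN(T)[t_\Pi]$ receives only words whose four other symbols are starred, read backwards. It is $\mu(X)$ for the symbol $X$ and zero for $X^*$. This proves \eqref{result}.

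\medskip
Finally, {\it within the ansatz \eqref{modes} with letters as entries, a real tensor with finitely many labels cannot give \eqref{result} for the equation \eqref{cov}.} Suppose it did. For each $l$, the background $T_0(l)$ would be a real numerical tensor solving $T_0=\cN(T_0)$. It is then a critical point of the polynomial $\cD$, with critical value $(\frac12-\frac15)\|T_0(l)\|^2$. A real polynomial has finitely many critical values, so $T_0(l)$ is bounded in $l$.

The linearization of $T-\cN(T)$ at $(l,l')$ is a matrix built from $T_0(l)$ and $T_0(l')$, so it is uniformly bounded too. By \eqref{result}, it has the eigenvalue $\cK(l\,l'^{-1})$ whenever the coefficients $B(l)B'(l')$ of the field do not all vanish. Since $\iota$ is injective, this happens for a dense set of momenta $l\,l'^{-1}$. But $\cK$ is unbounded, a contradiction.

\section{Exact sectors and emergent matter}
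\label{scope}

Equation \eqref{result} gives, for our backgrounds, the decoupling that \cite{GLO} conjectured for theirs. Perturbations in the image of $\iota$ never source any other GFT mode. The identity holds off shell, so it also covers external sources: a solution of $E(\Phi)={\cal J}$ lifts to a solution of $\cE[\phi]=\iota{\cal J}$. The whole tree-level expansion therefore stays in the sector. In the decomposition $g_1g_4^{-1}=h\Lambda$ with $h\in L$ and $\Lambda\in\SO(3,1)$, we have $\Lambda=\rho\rho'^{-1}$. Boosts are never excited, while rotations carry the outer labels.

Spin needs no extra work. The deformed Dirac operator $\ka\gamma^\mu v_\mu-m$ has coefficients in $\cR$. So do the deformed Maxwell equations and the gauge coupled Dirac equation of \cite{bibikov}, which are built on the five-dimensional bicovariant calculus and have degree at most three. All of them are exact sectors of the scalar $\SO(4,1)$ GFT, with spinors treated as commuting classical fields. Equations of degree higher than four are covered by adding auxiliary fields.

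The space $\cA$ contains many interacting solutions to lift. Consider \eqref{cov} with $m=\ka\sinh\theta>0$. Let $\Phi^{(1)}$ be any complex measure with compact support $\Sigma$ on the shell $v_4=\cosh\theta$, $v_0>0$. For $n\geq2$ define
$$
\Phi^{(n)}=\cK^{-1}\act\sum_p\lambda_p\sum_{n_1+\dots+n_p=n}\Phi^{(n_1)}\star\dots\star\Phi^{(n_p)},
$$
which is supported in the product set $\Sigma^n$. For $h_j\in\Sigma$, the points $v(\id),v(h_1),v(h_1h_2),\dots$ form a future-directed chain in de Sitter space, with steps of proper time $\theta$. The reverse triangle inequality gives $v_4\geq\cosh n\theta$ on $\Sigma^n$. So $0<\cK^{-1}\leq Ce^{-2n\theta}$ there, with $C$ independent of $n\geq2$.

The total variation norms $\|\Phi^{(n)}\|$ are then bounded by the coefficients of the series defined by
$$
A(z)=\|\Phi^{(1)}\|\,z+C\sum_p|\lambda_p|\,A(e^{-2\theta}z)^p .
$$
This series is dominated by the one with $\theta=0$, which converges near the origin by the implicit function theorem. The equation then enlarges any disc of convergence by the factor $e^{2\theta}$, so $A$ is entire. Elements of $\cR$ grow at most exponentially in $n$ on $\Sigma^n$. Hence $\sum_n\Phi^{(n)}$ belongs to $\cA$ and solves \eqref{cov}. Every such positive energy wave packet, of any amplitude, thus gives an exact complex solution of the GFT.

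We should also be clear about the limits of the result. Loops involve modes outside the sector, and we make no claim about them or about stability. The backgrounds are not normalizable, like those of \cite{phase,GLO}, and we have no geometric interpretation for them. The $\ka$-Poincar\'e symmetry is an exact symmetry of the emergent theory, but we do not derive it from a symmetry of the GFT. The identity (c) relies on cancellations within each spin level and is tied to the sharp truncation. It is arranged independently of (a), which carries the dynamical content.

Lastly, the freedom we have found has a consequence for phenomenology. The simplicial vertex is universal, much as associative algebras are universal for multilinear operations \cite{rebane}. All masses and couplings occur, and so do dispersion relations which violate the deformed Lorentz symmetry. The classical GFT equation alone therefore does not predict DSR or its parameters. A prediction requires a criterion which selects the background.

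\section*{Conclusion}

We have shown that the $\SO(4,1)$ group field theory for 4d BF-theory contains the polynomial field theories on $\ka$-Minkowski spacetime as consistent truncations. The Iwasawa decomposition solves the gauge constraint and leaves a tensor model whose entries are operators on the DSR momentum group. Rigid supports then make the simplicial vertex reproduce the matter equations and nothing else. Compared with \cite{GLO}, the reduction to the DSR momentum space is exact, the background is real, the momentum cut-off is gone, and spinors and gauge fields are included.

Three questions remain open. The first is which physical principle selects among these backgrounds. The second is whether some of the sectors survive quantum corrections. The third is whether they persist once the constraints that turn BF-theory into gravity are imposed.

\end{document}
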